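\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\sv}{\mathfrak{sv}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\restr}{\mathord{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{$\Sigma$-products of CW complexes and La\v{s}nev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that it is consistent with ZFC that every $\Sigma$-product of
La\v{s}nev spaces, and every $\Sigma$-product of CW complexes, is
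collectionwise normal. A consistent counterexample was found by Eda,
Gruenhage, Koszmider, Tamano and Todor\v{c}evi\'c, so Kodama's question
whether all $\Sigma$-products of La\v{s}nev spaces are normal is independent
of ZFC. With no extra axioms, a $\Sigma$-product of CW complexes is normal
provided that each connected component of each factor has at most $\aleph_1$
cells. In the constructible universe this count of cells characterises the CW
complexes whose $\Sigma$-powers are normal.
\end{abstract}

\maketitle

\section{Introduction}

CW complexes have nearly every separation and covering property that one could
ask for, but they behave badly under the product topology. Completing work of
Whitehead, Dowker, Milnor, Liu and Tanaka (see \cite{Tan}), Brooke-Taylor
\cite{BT} determined when the product of two CW complexes is a CW complex.
Either one factor is locally finite, or one has countably many cells in each
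component and the other has fewer than $\mathfrak b$, the bounding number. So
products of large CW complexes are rarely CW complexes, and one is led to ask
how much of the good behaviour of the factors they retain.

The first test is normality. A product of countably many CW complexes is
stratifiable, and hence normal \cite{Ced}. A product of uncountably many
non-compact CW complexes contains a closed copy of $\N^{\omega_1}$, which by a
theorem of Stone is not normal. Between these lie Corson's
\emph{$\Sigma$-products} \cite{Cor}, which consist of the points of a product
that differ from a given base point in only countably many coordinates.

Gul'ko \cite{Gul} and Rudin \cite{Rud} proved that every $\Sigma$-product of
metric spaces is normal. Kombarov \cite{Kom} and Yajima \cite{Yaj} extended
this to much wider classes of factors, under the assumption that the
$\Sigma$-product has countable tightness. The assumption cannot simply be
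dropped, even for stratifiable factors \cite{DG}. It also fails for very simple
spaces. The \emph{sequential fan} $S(\kappa)$ is obtained from $\kappa$
convergent sequences by identifying their limits, and is a closed subspace of a
graph with $\kappa$ edges. Gruenhage and Tanaka \cite{GT} showed that
$S(\omega_1)\times S(\omega_1)$ has uncountable tightness.

Fans are the basic examples of \emph{La\v{s}nev spaces}, the images of metric
spaces under closed continuous maps. Kodama asked whether the Gul'ko--Rudin
theorem extends to these: \emph{is every $\Sigma$-product of La\v{s}nev spaces
normal?} Eda, Gruenhage, Koszmider, Tamano and Todor\v{c}evi\'c \cite{EGKTT}
proved that $\Sigma$-products of copies of $S(\omega_1)$ are normal. They also
proved that in some model of set theory the space
$S(\omega_2)\times S(\omega_2)\times\omega_1$ is not normal, and this space is
a closed subspace of a $\Sigma$-product of La\v{s}nev spaces. To our knowledge
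it has remained open since then whether ZFC alone gives a counterexample.

We show that it does not, however large the factors are allowed to be.

\begin{thm}\label{main}
There is a ccc forcing extension of the universe in which every
$\Sigma$-product of spaces, each of them a La\v{s}nev space or a CW complex, is
collectionwise normal. If ZFC is consistent, then each of the following
statements is independent of ZFC.
\begin{enumerate}
\item Every $\Sigma$-product of La\v{s}nev spaces is normal.
\item Every $\Sigma$-product of CW complexes is normal.
\end{enumerate}
\end{thm}

The topological part of the proof is a theorem of ZFC. As in \cite{BT}, it
compares the number of cells with a combinatorially defined cardinal. This
cardinal, denoted $\sv$, concerns only families of subsets of $\omega_1$
(Definition~\ref{sieve}). It is always at least $\aleph_2$, and we allow the
value $\infty$.

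\begin{thm}\label{normal}
Suppose that each space $X_s$, $s\in S$, is either
\begin{enumerate}
\item a CW complex with fewer than $\sv$ cells in each connected component, or
\item a closed continuous image of a metric space of weight less than $\sv$.
\end{enumerate}
Then every $\Sigma$-product of the spaces $X_s$ is collectionwise normal.
\end{thm}

In particular, components with at most $\aleph_1$ cells and metric spaces of
weight at most $\aleph_1$ are always allowed, which extends the theorem of
\cite{EGKTT} on $S(\omega_1)$. We obtain the model for Theorem~\ref{main} by
forcing $\sv=\infty$. At the other extreme, the bound $\aleph_1$ can be exact.

\begin{thm}\label{inL}
Assume the Continuum Hypothesis and the existence of a Kurepa tree, both of
which hold if $V=L$. Then a $\Sigma$-product of uncountably many copies of a CW
complex $X$ is normal if and only if each connected component of $X$ has at
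most $\aleph_1$ cells.
\end{thm}

The consistency of a negative answer to Kodama's question is due to
\cite{EGKTT}. The example behind Theorem~\ref{inL} gives a short proof of it,
so our proof of independence does not rely on that paper. We do not know
whether the Continuum Hypothesis alone yields a counterexample.

The idea of the positive results is as follows. Suppose that $U_i$
($i<\omega_1$) are neighbourhoods of a point $x$, and consider the points that
lie in only countably many $U_i$. In a regular space of countable tightness
these points cannot accumulate at $x$. In a product of two CW complexes they
can, in every model of set theory. However, normality requires less. It is
enough to shrink the $U_i$ so that each of these points lies in only
\emph{finitely} many of them. For CW complexes and La\v{s}nev spaces this
reduces to a problem about subsets of $\omega_1$, whatever the size of the
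spaces, and so one forcing construction deals with all of them. That
construction develops Baumgartner's method \cite{Bau} for thinning out an
almost disjoint family. The tree of covers in Section~\ref{sec:normal} follows
the general pattern of \cite{Gul,Rud,Yaj}.

\section{Preliminaries}

\subsection{The cardinal $\sv$}

We write $\N=\{0,1,2,\ldots\}$, identify an ordinal with the set of its
predecessors, and take the intersection of the empty family of subsets of
$\omega_1$ to be $\omega_1$.

\begin{defn}\label{sieve}
Let $\cA$ be a family of subsets of $\omega_1$, and let $d=(d_A)_{A\in\cA}$ be
a family of functions $d_A\colon\omega_1\to\N$. For finite $\cB\subseteq\cA$
and $n\in\N$ put
\[
\cB[n]=\Bigl\{i\in\bigcap\cB : d_A(i)\leq n\text{ for all }A\in\cB\Bigr\}.
\]
We call $d$ a \emph{sieve} for $\cA$ if $\cB[n]$ is finite whenever
$\bigcap\cB$ is countable. The \emph{sieving number} $\sv$ is the least
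cardinality of a family that has no sieve. If every family has a sieve, we
write $\sv=\infty$.
\end{defn}

A sieve thus cuts each set into countably many pieces in such a way that
countable intersections of sets become finite intersections of pieces.

\begin{lem}\label{aleph2}
$\sv\geq\aleph_2$.
\end{lem}

\begin{proof}
Enumerate $\cA$ without repetition as $A_\eta$ ($\eta<\lambda$), where
$\lambda\leq\omega_1$. For each $\eta$ choose $\delta_\eta<\omega_1$ containing
every countable set that is an intersection of finitely many $A_\zeta$ with
$\zeta\leq\eta$. Let $d_{A_\eta}$ be any function that is injective on
$\delta_\eta$. If $\bigcap\cB$ is countable and $A_\eta$ is the member of $\cB$
with the largest index, then $d_{A_\eta}$ is injective on $\bigcap\cB$. Hence
each $\cB[n]$ is finite.
\end{proof}

Sieves will be used through the following relation.

\begin{defn}
Given $\cA$ and $d$ as in Definition~\ref{sieve}, and sets
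$B,C\subseteq\omega_1$, we write $B\prec C$ if $B$ is covered by finitely many
sets of the form $\cB[n]$, each with $\bigcap\cB\subseteq C$.
\end{defn}

\begin{lem}\label{prec}
The relation $\prec$ has the following properties.
\begin{enumerate}
\item $\omega_1\prec\omega_1$, and $B\prec C$ implies $B\subseteq C$.
\item If $B\prec C$ and $B'\prec C'$, then $B\cap B'\prec C\cap C'$.
\item If $d$ is a sieve, $B\prec C$ and $C$ is countable, then $B$ is finite.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), note that $\emptyset[0]=\omega_1$ and $\cB[n]\subseteq\bigcap\cB$. For
(2), note that $\cB[n]\cap\cB'[n']\subseteq(\cB\cup\cB')[\max(n,n')]$. Part (3)
is the definition of a sieve.
\end{proof}

\subsection{CW complexes and La\v{s}nev spaces}

All spaces are Hausdorff. A family of subsets of a space is \emph{discrete} if
every point has a neighbourhood meeting at most one member. A space is
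\emph{collectionwise normal} if the members of each discrete family of closed
sets have pairwise disjoint open neighbourhoods, which may then be chosen to
form a discrete family. A family $\cN$ is a \emph{network} if, whenever
$x\in U$ with $U$ open, there is $N\in\cN$ with $x\in N\subseteq U$.

CW complexes are stratifiable \cite{Ced}, and so are La\v{s}nev spaces
\cite[\S5]{Gru}. We need only the following properties of a stratifiable space
$X$, for which see \cite[\S\S4--5]{Gru}.
\begin{itemize}
\item $X$ is collectionwise normal.
\item $X$ has a network of closed sets which is a countable union of discrete
families.
\item $X$ is \emph{monotonically normal}: to each open $U$ and each $x\in U$
one can assign an open set $\mu(x,U)$ containing $x$, so that
$\mu(x,U)\cap\mu(y,V)\neq\emptyset$ implies $x\in V$ or $y\in U$.
\end{itemize}

\begin{lem}\label{mono}
Let $N$ be a closed subset of a monotonically normal space $X$. One can assign
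to each open $V\supseteq N$ an open set $V^-\supseteq N$, and to each $y\in X$
an open neighbourhood $G_y$ not depending on $V$, so that
$G_y\cap V^-\neq\emptyset$ implies $y\in V$. In particular
$\overline{V^-}\subseteq V$.
\end{lem}

\begin{proof}
Let $V^-=\bigcup_{x\in N}\mu(x,V)$. Let $G_y=\mu(y,X\smallsetminus N)$ if
$y\notin N$, and $G_y=X$ if $y\in N$.
\end{proof}

For each of our spaces we fix a \emph{standard network}, consisting of
non-empty closed sets and partitioned into countably many discrete families.
For a La\v{s}nev space any such network will do. For a CW complex $X$, with
characteristic maps $\phi_e\colon D^{\dim e}\to X$ and skeleta $X^k$, we take
the sets $\phi_e[Q]$, where $e$ is a cell and $Q$ is a closed ball with
rational centre and radius in the interior of $D^{\dim e}$. (For a $0$-cell,
$Q=D^0$.) If $Q$ and $\dim e$ are fixed, these sets are pairwise disjoint.
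Moreover every union of them is closed, since a closed cell meets only finitely
many cells. So they form a discrete family.

We use the collar neighbourhoods of \cite[\S3]{BT} (see also
\cite[Appendix]{Hat}), with a member of the standard network in place of a
point.

\begin{defn}
Let $N=\phi_{e_0}[Q]$ belong to the standard network of a CW complex $X$, and
let $f$ be a function from the cells of $X$ to $\N$. Define $U(N;f)$ by
recursion on dimension. Its intersection with $X^{\dim e_0}$ is the image under
$\phi_{e_0}$ of the set of interior points $w$ of the disc with
$\dist(w,Q)<1/(f(e_0)+1)$. Its intersection with an open cell $e$ of dimension
$k+1>\dim e_0$ is
\[
\Bigl\{\phi_e(tw) : \tfrac{f(e)}{f(e)+1}<t<1,\ w\in S^k,\
\phi_e(w)\in U(N;f)\cap X^k\Bigr\}.
\]
\end{defn}

\begin{lem}\label{collars}
Let $X$ and $N$ be as above.
\begin{enumerate}
\item Each $U(N;f)$ is an open set containing $N$, and every open
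$U\supseteq N$ contains some $U(N;f)$.
\item Suppose that $y$ belongs to some $U(N;f)$. Then there are a finite set
$E$ of cells, all in the component of $X$ containing $N$, and numbers
$m_e\in\N$ ($e\in E$), such that for every $g$,
\[
y\in U(N;g)\iff g(e)\leq m_e\text{ for all }e\in E.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) By induction on dimension, the preimage of $U(N;f)$ under each
characteristic map is open. So $U(N;f)$ is open.

Given $U$, we choose $f$ together with closed sets $L^k\subseteq X^k$, for
$k\geq\dim e_0$, such that $U(N;f)\cap X^k\subseteq L^k\subseteq U$. First
choose $f(e_0)$ so large that the closed $1/(f(e_0)+1)$-neighbourhood of $Q$
lies in the interior of the disc and in $\phi_{e_0}^{-1}[U]$. Let
$L^{\dim e_0}$ be its image. The values of $f$ on the other cells of dimension
at most $\dim e_0$ are irrelevant. If $e$ is a $(k+1)$-cell, then
$\phi_e^{-1}[L^k]$ is a compact subset of $S^k\cap\phi_e^{-1}[U]$. So for
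sufficiently large $f(e)\geq1$ the closed collar
\[
\bigl\{tw:\tfrac{f(e)}{f(e)+1}\leq t\leq1,\ w\in\phi_e^{-1}[L^k]\bigr\}
\]
lies in $\phi_e^{-1}[U]$. Let $L^{k+1}$ be the union of $L^k$ and the images of
these collars. It is closed because its preimage under each $\phi_e$ is closed.

(2) We use induction on the dimension of the cell containing $y$. If $y\in N$,
take $E=\emptyset$. If $y\in e_0\smallsetminus N$, then $y\in U(N;g)$ is
equivalent to an upper bound on $g(e_0)$. Otherwise $y=\phi_e(tw)$, for a
unique cell $e$ of higher dimension, $t\in(0,1)$ and $w$ in the boundary
sphere. Then $y\in U(N;g)$ if and only if $g(e)/(g(e)+1)<t$ and
$\phi_e(w)\in U(N;g)$. The first condition is an upper bound on $g(e)$, and the
inductive hypothesis applies to the second. The closure of $e$ is connected and
contains $\phi_e(w)$, so $e$ lies in the component of $N$.
\end{proof}

\subsection{$\Sigma$-products}

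Given spaces $X_s$ ($s\in S$) and a point $o\in\prod_sX_s$, the \emph{support}
of $z\in\prod_sX_s$ is $\supp z=\{s:z_s\neq o_s\}$. The
\emph{$\Sigma$-product} with base point $o$ is the subspace $\Sigma$ of points
with countable support. For finite $u\subseteq S$ and sets $U_s\subseteq X_s$
we write
\[
\langle U_s:s\in u\rangle=\{z\in\Sigma:z_s\in U_s\text{ for all }s\in u\}.
\]

We shall verify collectionwise normality by a standard criterion.

\begin{lem}\label{criterion}
Let $\cH$ be a family of subsets of a space. Suppose that the space has an open
cover $\bigcup_{k\in\N}\cO_k$, with each $\cO_k$ locally finite, such that the
closure of each member of the cover meets at most one member of $\cH$. Then the
members of $\cH$ have pairwise disjoint open neighbourhoods.
\end{lem}

\begin{proof}
For $H\in\cH$ let $O_k(H)$ be the union of the members of $\cO_k$ whose
closures meet $H$, and let $O'_k(H)$ be the union of the other members. By
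local finiteness the closure of $O'_k(H)$ misses $H$. So
\[
G(H)=\bigcup_{k\in\N}\Bigl(O_k(H)\smallsetminus
\bigcup_{l\leq k}\overline{O'_l(H)}\Bigr)
\]
is an open set containing $H$. If $H'\neq H$ then $O_k(H)\subseteq O'_k(H')$,
so the $k$th term of $G(H)$ misses the $k'$th term of $G(H')$ whenever
$k\leq k'$. By symmetry, $G(H)$ and $G(H')$ are disjoint.
\end{proof}

\section{The normality theorem}\label{sec:normal}

Call a space \emph{small} if it is of one of the two kinds listed in
Theorem~\ref{normal}. The next lemma is the only place where the particular
structure of CW complexes and La\v{s}nev spaces is used, beyond their
stratifiability.

\begin{lem}\label{thinning}
Let $N$ belong to the standard network of a small space $X$, and let $U_i$
($i<\omega_1$) be open sets containing $N$. Then there is a family $\cA$ of
fewer than $\sv$ subsets of $\omega_1$ with the following property. For every
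choice of functions $d_A\colon\omega_1\to\N$ ($A\in\cA$) there are open sets
$V_i\supseteq N$ such that
\begin{equation}\label{thin}
\{i:y\in V_i\}\prec\{i:y\in U_i\}\qquad\text{for all }y\in X.
\end{equation}
\end{lem}

\begin{proof}
Suppose first that $X$ is a CW complex. Choose $f_i$ with
$U(N;f_i)\subseteq U_i$. For each cell $e$ in the component of $N$ and each
$k\in\N$, put $A_{e,k}=\{i:f_i(e)=k\}$, and let $\cA$ consist of these sets.
Given the functions $d_A$, define
\[
g_i(e)=\max\bigl(f_i(e),\,d_{A_{e,f_i(e)}}(i)\bigr)
\]
for $e$ in that component, and $g_i(e)=f_i(e)$ for other cells. Let
$V_i=U(N;g_i)$.

If $y$ lies in no $V_i$, then \eqref{thin} is trivial. Otherwise take $E$ and
$(m_e)_{e\in E}$ from Lemma~\ref{collars}(2), and let $n\geq m_e$ for all
$e\in E$. There are finitely many families $\cB=\{A_{e,k_e}:e\in E\}$ with
$k_e\leq m_e$ for all $e\in E$. For each of them, $i\in\bigcap\cB$ implies
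$y\in U(N;f_i)\subseteq U_i$. If $y\in V_i$, then $g_i(e)\leq m_e$ for all
$e\in E$, so $i\in\cB[n]$ for the family given by $k_e=f_i(e)$. This proves
\eqref{thin}.

Now suppose that $q\colon M\to X$ is a closed continuous surjection, where $M$
is a metric space of weight less than $\sv$. Put $\Phi=q^{-1}[N]$. For each $n$
take a locally finite open cover of $M$ by sets of diameter less than $2^{-n}$,
and let $\cW_n$ consist of those members that meet $\Phi$. The family
$\cW=\bigcup_n\cW_n$ has fewer than $\sv$ members. For $W\in\cW$ put
$A_W=\{i:W\subseteq q^{-1}[U_i]\}$, and let $\cA$ consist of these sets. Given
the functions $d_A$, define
\[
\widetilde V_i=\bigcup_{W\in\cW,\ i\in A_W}
\bigl\{x\in W:\dist(x,\Phi)<2^{-d_{A_W}(i)}\bigr\}.
\]
This set is open. It contains $\Phi$, because each point of $\Phi$ lies in some
$W\in\cW$ with $W\subseteq q^{-1}[U_i]$. Since $q$ is closed,
$V_i=X\smallsetminus q[M\smallsetminus\widetilde V_i]$ is an open set
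containing $N$.

For $y\in N$, \eqref{thin} says that $\omega_1\prec\omega_1$. For $y\notin N$,
choose $x\in q^{-1}(y)$ and $n$ with $2^{-n}\leq\dist(x,\Phi)$. No member of
$\cW_k$ with $k\geq n$ contains $x$, so $x$ lies in only finitely many
$W\in\cW$. For each of these, $A_W\subseteq\{i:y\in U_i\}$. If $y\in V_i$ then
$x\in\widetilde V_i$, so $i\in\{A_W\}[n]$ for one of these $W$. This proves
\eqref{thin}.
\end{proof}

For the rest of the section, fix a $\Sigma$-product $\Sigma$ of small spaces
$X_s$ ($s\in S$) with base point $o$, and a discrete family $\cH$ of closed
subsets of $\Sigma$. Let $\cN_s=\bigcup_n\cN_{s,n}$ be the standard network of
$X_s$, partitioned into discrete families.

\begin{defn}
A \emph{box} is a function $P$ on a finite subset of $S$, with $P(s)\in\cN_s$
for each $s\in\dom P$. We write $[P]=\langle P(s):s\in\dom P\rangle$.

A finite set $t\subseteq S\smallsetminus\dom P$ is \emph{adequate} for $P$ if
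there are open sets $U_s\supseteq P(s)$ for $s\in\dom P$, and open sets
$U_s\ni o_s$ for $s\in t$, such that $\langle U_s:s\in\dom P\cup t\rangle$
meets at most one member of $\cH$.

The box $P$ is \emph{good} if there is a sequence $(t_i)_{i<\omega_1}$ of
pairwise disjoint sets that are adequate for $P$. The $t_i$ are allowed to be
empty.
\end{defn}

If $P$ is not good, then the empty set is not adequate for $P$, and a maximal
disjoint family of adequate sets is countable. Let $T(P)$ be the union of such
a family. Thus
\begin{equation}\label{TP}
T(P)\text{ is countable and meets every set that is adequate for }P.
\end{equation}

\begin{lem}\label{goodbox}
If $P$ is a good box, then there is an open set $O_P\supseteq[P]$ whose closure
meets at most one member of $\cH$.
\end{lem}

\begin{proof}
Let $R=\dom P$. Take pairwise disjoint adequate sets $t_i$ ($i<\omega_1$), with
witnesses $B_i=\langle U_{i,s}:s\in R\cup t_i\rangle$.

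We may assume that all the $B_i$ miss a set $H$ which is the union of all but
at most one of the members of $\cH$. Indeed, if uncountably many $B_i$ meet the
same member of $\cH$, or meet no member, we keep only those. Otherwise there
are uncountably many $B_i$ that meet pairwise different members. We then
arrange these in pairs and replace each pair $B_i,B_j$ by $B_i\cap B_j$. This
set meets no member of $\cH$, and witnesses that $t_i\cup t_j$ is adequate.

For each $s\in R$ apply Lemma~\ref{thinning} to $P(s)$ and
$(U_{i,s})_{i<\omega_1}$. The union of the finitely many resulting families has
fewer than $\sv$ members, so it has a sieve $d$. Using $d$ we obtain open sets
$V_{i,s}\supseteq P(s)$ with
\[
\{i:y\in V_{i,s}\}\prec\{i:y\in U_{i,s}\}\qquad(s\in R,\ y\in X_s).
\]
In particular $V_{i,s}\subseteq U_{i,s}$. For $s\in R$, apply Lemma~\ref{mono}
to the closed set $P(s)$. This gives the sets $W_{i,s}=V_{i,s}^-$, and
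neighbourhoods $G_{s,y}$ of the points $y\in X_s$. For $s\in t_i$, choose an
open set $W_{i,s}\ni o_s$ with closure contained in $U_{i,s}$. Put
\[
C_i=\langle W_{i,s}:s\in R\cup t_i\rangle,\qquad
O_P=\bigcup_{i<\omega_1}C_i.
\]
Then $\overline{C_i}\subseteq B_i$ for every $i$. If $z\in[P]$, then the
countable set $\supp z$ misses some $t_i$, and $z\in C_i$ for that $i$. So
$[P]\subseteq O_P$.

It remains to show that no $h\in H$ lies in the closure of $O_P$. For all but
countably many $i$ we have $t_i\cap\supp h=\emptyset$. For such $i$, since
$h\notin B_i$, there must be $s\in R$ with $h_s\notin U_{i,s}$. So the set
$\bigcap_{s\in R}\{i:h_s\in U_{i,s}\}$ is countable. By Lemma~\ref{prec}, the
set
\[
E=\bigcap_{s\in R}\{i:h_s\in V_{i,s}\}
\]
is finite. The neighbourhood $\langle G_{s,h_s}:s\in R\rangle$ of $h$ meets
$C_i$ only if $i\in E$. Finally $h\notin\overline{C_i}$ for $i\in E$, because
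$\overline{C_i}\subseteq B_i$. Hence $h\notin\overline{O_P}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}]
We construct a cover as in Lemma~\ref{criterion}. For each $s$ and $n$ choose
open sets $N^+\supseteq N$, for $N\in\cN_{s,n}$, that form a discrete family in
$X_s$.

Regard a box as a set of pairs $(s,N)$. For a finite set $\pi$ of pairs $(s,N)$
with $N\in\cN_s$, put
\[
T^*(\pi)=\bigcup\{T(P):P\subseteq\pi\text{ is a box that is not good}\}.
\]
This set is countable, and increases with $\pi$. Fix an injection
$\iota_\pi\colon T^*(\pi)\to\N$.

A \emph{path} is a finite, possibly empty, sequence $\pi=((s_j,N_j))_{j<l}$
such that $N_j\in\cN_{s_j}$ and $s_j\in T^*(\pi_j)$ for all $j<l$, where
$\pi_j=\{(s_k,N_k):k<j\}$. We also write $\pi$ for the set of its terms. The
\emph{type} of the path is the sequence of pairs $(\iota_{\pi_j}(s_j),n_j)$,
where $N_j\in\cN_{s_j,n_j}$. There are countably many types. Put
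\[
G_\pi=\{z\in\Sigma:z_{s_j}\in N_j^+\text{ for all }j<l\}.
\]

We claim that, for each type, every $z\in\Sigma$ has a neighbourhood that meets
$G_\pi$ for at most one path $\pi$ of that type. This is clear for length $0$.
Given a type of length $l+1$, take by induction a neighbourhood of $z$ that
meets $G_{\pi'}$ for at most one path $\pi'$ whose type is its initial segment
of length $l$. The paths of the given type that extend $\pi'$ have the same
last index $s_l$, and their last sets $N_l^+$ come from a single discrete
family. So a smaller neighbourhood of $z$ meets $G_\pi$ for at most one of
them, and the claim follows.

Let $\cO$ consist of the open sets $G_\pi\cap O_P$, where $\pi$ is a path and
$P\subseteq\pi$ is a good box. Each path contains only finitely many boxes. By
the claim, $\cO$ is therefore a countable union of locally finite families, one
for each type. By Lemma~\ref{goodbox}, the closure of each member of $\cO$
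meets at most one member of $\cH$. We must show that $\cO$ covers $\Sigma$.

Fix $z\in\Sigma$. Say that a path passes \emph{through} $z$ if $z_{s_j}\in N_j$
for all $j$. By the claim there is at most one such path of each type, so
\[
R=\bigcup\{T^*(\pi):\pi\text{ is a path through }z\}
\]
is countable. If $s\in R$ and $z_s\in N\in\cN_s$, then $(s,N)$ can be appended
to some path through $z$. Also, the concatenation of two paths through $z$ is a
path through $z$, because $T^*$ is increasing. Hence every box $P$ with
$\dom P\subseteq R$ and $z\in[P]$ is contained in a path through $z$.

Let $z^*\in\Sigma$ agree with $z$ on $R$ and with $o$ elsewhere. Since $\cH$ is
discrete, $z^*$ has a basic open neighbourhood $\langle U_s:s\in u\rangle$
meeting at most one member of $\cH$. For $s\in u\cap R$ choose $P(s)\in\cN_s$
with $z_s\in P(s)\subseteq U_s$. This defines a box $P$ for which
$u\smallsetminus R$ is adequate. Let $\pi$ be a path through $z$ that contains
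$P$. If $P$ were not good, then $T(P)\subseteq T^*(\pi)\subseteq R$ would miss
$u\smallsetminus R$, contrary to \eqref{TP}. So $P$ is good, and
$z\in G_\pi\cap O_P\in\cO$.

By Lemma~\ref{criterion}, the members of $\cH$ have pairwise disjoint open
neighbourhoods. Thus $\Sigma$ is collectionwise normal.
\end{proof}

\section{The two models}

\subsection{A sieve for all subsets of $\omega_1$}

Our conventions and the standard facts on finite support iterations are those
of \cite[Chapter~VIII]{Kun}. We add the functions $d_A$ one at a time, by
finite conditions that carry promises. Each step makes promises about the
functions added earlier. The main point is the chain condition, which we prove
for the whole iteration at once by modifying the conditions at earlier steps.

\begin{prop}\label{forcing}
There is a ccc partial order forcing that $\sv=\infty$.
\end{prop}

\begin{proof}
Let $\kappa=2^{\aleph_1}$. We define a finite support iteration
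$(\bP_\alpha,\dot\bQ_\alpha)_{\alpha<\kappa}$ with limit $\bP_\kappa$. At stage
$\alpha$ we are handed a $\bP_\alpha$-name for a set
$A_\alpha\subseteq\omega_1$, and $\bQ_\alpha$ adds a function
$d_\alpha\colon\omega_1\to\N$. The choice of the names is specified at the end
of the proof.

Work in the extension by $\bP_\alpha$. For finite $b\subseteq\alpha$ put
\[
I_{\alpha,b}=A_\alpha\cap\bigcap_{\gamma\in b}A_\gamma.
\]
A condition in $\bQ_\alpha$ is a pair $(\sigma,F)$, where $\sigma$ is a finite
partial function from $\omega_1$ to $\N$, and $F$ is a finite set of
\emph{promises}. A promise is a pair $(b,n)$ such that $b\subseteq\alpha$ is
finite, $n\in\N$, and $I_{\alpha,b}$ is bounded in $\omega_1$. We let
$(\sigma',F')\leq(\sigma,F)$ if $\sigma'\supseteq\sigma$, $F'\supseteq F$, and
for all $(b,n)\in F$ and all $i\in\dom\sigma'\smallsetminus\dom\sigma$,
\begin{equation}\label{promise}
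\text{if $i\in I_{\alpha,b}$ and $d_\gamma(i)\leq n$ for all $\gamma\in b$,
then $\sigma'(i)>n$.}
\end{equation}

Any $i<\omega_1$ can be added to the domain of a condition by giving it a large
value, and any promise can be added to a condition. So the generic filter
yields a total function $d_\alpha$. If $(\sigma,F)$ is in the filter and
$(b,n)\in F$, then
\begin{equation}\label{finite}
\{i\in I_{\alpha,b}:d_\gamma(i)\leq n\text{ for all }
\gamma\in b\cup\{\alpha\}\}
\end{equation}
is contained in $\dom\sigma$. Thus the set \eqref{finite} is finite whenever
$I_{\alpha,b}$ is bounded.

We view a condition $p$ of the iteration as a function with finite domain,
allowing the trivial value $(\emptyset,\emptyset)$. Call $p$ \emph{explicit}
if, for each $\alpha\in\dom p$, the value $p(\alpha)$ is the canonical name for
a pair $(\sigma^p_\alpha,F^p_\alpha)$ in the ground model, and
$b\subseteq\dom p$ for every $(b,n)\in F^p_\alpha$. Every $p\in\bP_\beta$ has
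an explicit extension whose domain contains $\dom p$. This follows by induction
on $\beta$. If $\alpha=\max\dom p$, first extend $p\restr\alpha$ to decide
$p(\alpha)$. Then add to its domain the finitely many ordinals mentioned in the
promises of $p(\alpha)$, and apply the inductive hypothesis in $\bP_\alpha$.

We now prove by induction on $\beta\leq\kappa$ that $\bP_\beta$ is ccc. Let
$\alpha<\beta$ and let $b\subseteq\alpha$ be finite. Since $\bP_\alpha$ is ccc,
there is $\delta(\alpha,b)<\omega_1$ such that $\bP_\alpha$ forces
\[
\text{if $I_{\alpha,b}$ is bounded, then }
I_{\alpha,b}\subseteq\delta(\alpha,b).
\]
Suppose that we are given uncountably many explicit conditions in $\bP_\beta$.
For each of them let $u(p)=\bigcup_{\alpha\in\dom p}\dom\sigma_\alpha^p$, a
finite subset of $\omega_1$. Passing to an uncountable subfamily, we may assume
that
\begin{enumerate}
\item[(a)] the sets $\dom p$ form a $\Delta$-system with root $\rho$;
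\item[(b)] the sets $u(p)$ form a $\Delta$-system with root $u$;
\item[(c)] for $\alpha\in\rho$, the function $\sigma^p_\alpha\restr u$ does not
depend on $p$;
\item[(d)] $u(p)\smallsetminus u$ is disjoint from $\delta(\alpha,b)$ whenever
$\alpha\in\rho$ and $b\subseteq\rho\cap\alpha$.
\end{enumerate}
We show that any two of the remaining conditions $p$ and $q$ are compatible.
Let $m$ exceed every number $n$ that occurs in a promise of $p$ or of $q$.
Define $r$ on $\dom p\cup\dom q$ by
\[
r(\alpha)=
\begin{cases}
(\sigma^p_\alpha\cup\sigma^q_\alpha,\ F^p_\alpha\cup F^q_\alpha)
 &\text{if }\alpha\in\rho,\\
(\sigma^p_\alpha\cup((u(q)\smallsetminus u)\times\{m\}),\ F^p_\alpha)
 &\text{if }\alpha\in\dom p\smallsetminus\rho,\\
(\sigma^q_\alpha\cup((u(p)\smallsetminus u)\times\{m\}),\ F^q_\alpha)
 &\text{if }\alpha\in\dom q\smallsetminus\rho.
\end{cases}
\]
The first components are functions by (b) and (c).

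We check by induction on $\alpha$ that $r\restr\alpha$ is a condition extending
both $p\restr\alpha$ and $q\restr\alpha$. If this holds at $\alpha$, then
$r\restr\alpha$ forces that the promises in $r(\alpha)$ are legitimate, and
hence that $r(\alpha)\in\dot\bQ_\alpha$. By symmetry it is enough to verify
\eqref{promise} for $(b,n)\in F^p_\alpha$, where $\alpha\in\dom p$, and for a
point $i$ newly added to the domain of $\sigma^p_\alpha$. If
$\alpha\notin\rho$, then $i$ receives the value $m>n$. If $\alpha\in\rho$, then
$i\in u(q)\smallsetminus u$ by (c), and there are two cases.
\begin{itemize}
\item Suppose that $b\subseteq\rho$. Then $i\notin\delta(\alpha,b)$ by (d).
Since $p\restr\alpha$ forces that $I_{\alpha,b}$ is bounded, it forces that
$i\notin I_{\alpha,b}$.
\item Suppose that there is $\gamma\in b\smallsetminus\rho$. Then
$\gamma\in\dom p\smallsetminus\rho$, because $p$ is explicit. Since
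$\gamma<\alpha$, the condition $r\restr\alpha$ forces that $d_\gamma(i)=m>n$.
\end{itemize}
In both cases the hypothesis of \eqref{promise} is forced to fail. So $r$
extends $p$ and $q$, and $\bP_\beta$ is ccc.

Each $\bP_\beta$ is thus ccc, with a dense subset of size at most $\kappa$. It
therefore has at most $\kappa^{\aleph_1}=\kappa$ nice names for subsets of
$\omega_1$ built from that dense subset. The cofinality of $\kappa$ exceeds
$\omega_1$, so every subset of $\omega_1$ in the final extension appears at an
earlier stage. By the usual bookkeeping we can arrange that every such set is
$A_\alpha$ for some $\alpha<\kappa$.

In the final extension, put $d_A=d_\alpha$ for the least $\alpha$ with
$A_\alpha=A$. Let $\cB$ be a finite family of subsets of $\omega_1$ with
countable intersection. Let $\alpha$ be the largest of the indices of its
members, and let $b$ be the set of the other indices. Then
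$I_{\alpha,b}=\bigcap\cB$ is bounded, and $\cB[n]$ is the finite set
\eqref{finite}. So $(d_A)$ is a sieve for the family of all subsets of
$\omega_1$, and $\sv=\infty$.
\end{proof}

\subsection{A model in which $\aleph_1$ is the exact bound}

For a set $I$, the fan $S(I)$ has underlying set $\{\infty\}\cup(I\times\N)$.
The points of $I\times\N$ are isolated, and the sets
\[
W_f=\{\infty\}\cup\{(v,m):m\geq f(v)\}\qquad(f\colon I\to\N)
\]
form a neighbourhood base at $\infty$. Let $\Sigma_0$ be the $\Sigma$-product
of $\omega_1$ two-point spaces, viewed as the set of countable subsets of
$\omega_1$. Its basic open sets are
\[
[r,s]=\{a\in\Sigma_0:r\subseteq a,\ a\cap s=\emptyset\},
\]
for disjoint finite sets $r$ and $s$.

A \emph{Kurepa tree} is a tree of height $\omega_1$ with countable levels and
at least $\aleph_2$ cofinal branches. Such trees exist if $V=L$ (see
\cite[Chapters~II and~VI]{Kun}). The use of injections from countable ordinals
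to $\N$ in the next proof goes back to \cite{GT}, and Kurepa trees were used to
build related examples by Koszmider \cite{Kos}.

\begin{prop}\label{example}
Assume the Continuum Hypothesis and the existence of a Kurepa tree. Then
$S(\omega_2)\times S(\omega_2)\times\Sigma_0$ is not normal.
\end{prop}

\begin{proof}
Let $\mathfrak B$ be a set of $\aleph_2$ cofinal branches of a Kurepa tree, and
write $b(\xi)$ for the node of $b$ at level $\xi$. For distinct branches, or
distinct nodes on one level, let $\Delta(\cdot,\cdot)$ be the least level at
which they diverge. For each $\xi<\omega_1$ fix an injection
$e_\x\colon\xi\to\N$. Let $I=\mathfrak B\times\omega_1$ and $S=S(I)$. For
distinct $b,b'\in\mathfrak B$ and $\eta<\Delta(b,b')$, put
\[
z(b,b',\eta)=\bigl(((b,\eta),m),\,((b',\eta),m)\bigr)\in S\times S,
\qquad\text{where }m=e_{\Delta(b,b')}(\eta).
\]
Let $H$ be the closure in $S\times S\times\Sigma_0$ of the set of all points
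$(z(b,b',\eta),\Delta(b,b'))$, and let
$K=\{(\infty,\infty)\}\times\Sigma_0$.

We first show that the closed sets $H$ and $K$ are disjoint. Given
$a\in\Sigma_0$, choose $\xi\notin a$, and list the nodes at level $\xi$ as
$t_0,t_1,\ldots$ without repetition. If $b(\xi)=t_l$, choose $f(b,\eta)$
greater than the finitely many numbers $e_{\Delta(t_j,t_l)}(\eta)$ with $j<l$
and $\eta<\Delta(t_j,t_l)$. If $\xi\notin\Delta(b,b')$, then $b(\xi)$ and
$b'(\xi)$ are distinct nodes that diverge at level $\Delta(b,b')$. Considering
the later of the two in the list, we see that
$z(b,b',\eta)\notin W_f\times W_f$. So the open neighbourhood
$W_f\times W_f\times[\emptyset,\{\xi\}]$ of $(\infty,\infty,a)$ misses $H$.

Now let $O\supseteq H$ and $O'\supseteq K$ be open. We show that they meet. For
each $\alpha<\omega_1$, the set $O'$ contains a neighbourhood
$W_{f_\alpha}\times W_{f_\alpha}\times[r_\alpha,s_\alpha]$ of
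$(\infty,\infty,\alpha)$. Here $r_\alpha\subseteq\alpha$ and
$s_\alpha\cap\alpha=\emptyset$. Choose an uncountable $L\subseteq\omega_1$ such
that the sets $s_\alpha$ ($\alpha\in L$) are pairwise disjoint.

For each $b\in\mathfrak B$ and $\eta<\omega_1$, the map
$\alpha\mapsto f_\alpha(b,\eta)$ is constant on an infinite subset of $L$. So
for each $b$ we can choose
\begin{itemize}
\item a number $n$ and a countably infinite set $E\subseteq\omega_1$;
\item countably infinite sets $D_\eta\subseteq L$ ($\eta\in E$) such that
$f_\alpha(b,\eta)=n$ for all $\eta\in E$ and $\alpha\in D_\eta$;
\item an ordinal $\delta<\omega_1$ containing $E$ and all the $D_\eta$.
\end{itemize}
There are at most $2^{\aleph_0}=\aleph_1$ possibilities for the tuple
$(n,E,(D_\eta)_{\eta\in E},\delta,b(\delta))$. Hence two distinct branches $b$
and $b'$ have the same tuple. Then $\Delta=\Delta(b,b')$ exceeds $\delta$.
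Since $e_\Delta$ is injective, there is $\eta\in E$ with
$e_\Delta(\eta)\geq n$. The point $z=z(b,b',\eta)$ lies in
$W_{f_\alpha}\times W_{f_\alpha}$ for every $\alpha\in D_\eta$.

As $(z,\Delta)\in H$, the set $O$ contains some $\{z\}\times[r,s]$ with
$r\subseteq\Delta$ and $s\cap\Delta=\emptyset$. The set $D_\eta$ is infinite,
so we can choose $\alpha\in D_\eta$ with $s_\alpha\cap r=\emptyset$. Put
$a=r\cup r_\alpha$. Then $a\cap s_\alpha=\emptyset$. Also
$a\subseteq\Delta$, and so $a\cap s=\emptyset$. Therefore
$(z,a)\in O\cap O'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inL}]
If each component of $X$ has at most $\aleph_1$ cells, then the
$\Sigma$-product is normal by Lemma~\ref{aleph2} and Theorem~\ref{normal}.

Suppose that some component has at least $\aleph_2$ cells. We extract a fan
from $X$, in the manner of \cite{Tan}. Some finite subcomplex $K$ meets the
closures of at least $\aleph_2$ cells. For if not, start from any vertex and
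repeatedly adjoin the least subcomplex containing all cells whose closures meet
what has been built so far. After $\omega$ steps we have a closed and open
subcomplex with at most $\aleph_1$ cells. This would bound the size of every
component.

Choose distinct cells $c_\alpha$ ($\alpha<\omega_2$) outside $K$ whose closures
meet $K$. In each $c_\alpha$ choose an infinite sequence $Z_\alpha$ of distinct
points converging to a point of $K$, and put $Z=K\cup\bigcup_\alpha Z_\alpha$.
A closed cell meets only finitely many $c_\alpha$. So a subset of $Z$ is closed
in $X$ if and only if its intersection with each compact set $K\cup Z_\alpha$
is closed. It follows that $Z$ is closed in $X$, and that collapsing $K$ to a
point gives a perfect map from $Z$ onto $S(\omega_2)$.

Every $\Sigma$-product of uncountably many copies of $X$ contains a closed copy
of $Z\times Z\times\Sigma_0$. This space maps perfectly onto
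$S(\omega_2)\times S(\omega_2)\times\Sigma_0$, because products of perfect maps
are perfect. Normality passes to closed subspaces and to closed continuous
images. So by Proposition~\ref{example} the $\Sigma$-product is not normal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In the extension given by Proposition~\ref{forcing}, every La\v{s}nev space and
every CW complex is small. By Theorem~\ref{normal}, every $\Sigma$-product of
such spaces is collectionwise normal there, so (1) and (2) both hold. In $L$,
statement (1) fails by Proposition~\ref{example}, since
$S(\omega_2)\times S(\omega_2)\times\Sigma_0$ is a $\Sigma$-product of
La\v{s}nev spaces. Statement (2) fails in $L$ by Theorem~\ref{inL}, applied to
a wedge of $\aleph_2$ intervals.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bau} J.~E. Baumgartner, \emph{Almost-disjoint sets, the dense set
problem and the partition calculus}, Ann. Math. Logic \textbf{9} (1976),
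401--439.

\bibitem{BT} A.~D. Brooke-Taylor, \emph{Products of CW complexes}, arXiv
preprint, October 2017.

\bibitem{Ced} J.~G. Ceder, \emph{Some generalizations of metric spaces},
Pacific J. Math. \textbf{11} (1961), 105--125.

\bibitem{Cor} H.~H. Corson, \emph{Normality in subsets of product spaces},
Amer. J. Math. \textbf{81} (1959), 785--796.

\bibitem{DG} T.~Daniel and G.~Gruenhage, \emph{Some nonnormal
$\Sigma$-products}, Topology Appl. \textbf{43} (1992), 19--25.

\bibitem{EGKTT} K.~Eda, G.~Gruenhage, P.~Koszmider, K.~Tamano and
S.~Todor\v{c}evi\'c, \emph{Sequential fans in topology}, Topology Appl.
\textbf{67} (1995), 189--220.

\bibitem{Gru} G.~Gruenhage, \emph{Generalized metric spaces}, Handbook of
Set-Theoretic Topology, North-Holland, Amsterdam, 1984, 423--501.

\bibitem{GT} G.~Gruenhage and Y.~Tanaka, \emph{Products of $k$-spaces and
spaces of countable tightness}, Trans. Amer. Math. Soc. \textbf{273} (1982),
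299--308.

\bibitem{Gul} S.~P. Gul'ko, \emph{On properties of subsets of
$\Sigma$-products}, Soviet Math. Dokl. \textbf{18} (1977), 1438--1442.

\bibitem{Hat} A.~Hatcher, \emph{Algebraic Topology}, Cambridge University
Press, 2002.

\bibitem{Kom} A.~P. Kombarov, \emph{On tightness and normality of
$\Sigma$-products}, Soviet Math. Dokl. \textbf{19} (1978), 403--407.

\bibitem{Kos} P.~Koszmider, \emph{Kurepa trees and topological non-reflection},
Topology Appl. \textbf{151} (2005), 77--98.

\bibitem{Kun} K.~Kunen, \emph{Set Theory: An Introduction to Independence
Proofs}, North-Holland, Amsterdam, 1980.

\bibitem{Rud} M.~E. Rudin, \emph{The shrinking property}, Canad. Math. Bull.
\textbf{26} (1983), 385--388.

\bibitem{Tan} Y.~Tanaka, \emph{Products of CW-complexes}, Proc. Amer. Math.
Soc. \textbf{86} (1982), 503--507.

\bibitem{Yaj} Y.~Yajima, \emph{On $\Sigma$-products of $\Sigma$-spaces}, Fund.
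Math. \textbf{123} (1984), 29--37.

\end{thebibliography}

\end{document}
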